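\documentclass{amsart}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\A}{\mathcal{A}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Con}{\mathcal{C}}

\newcommand{\panel}[2]{\tikz[baseline=(current bounding box.center),scale=0.45]{
  \draw (0.4,0.4) grid (3.6,3.6);
  \foreach \x in {1,2,3}{\foreach \y in {1,2,3}{
    \draw[fill=white] (\x,\y) circle (0.18);}}
  \foreach \x/\y in {#1}{\fill (\x,\y) circle (0.18);}
  \foreach \x/\y in {#2}{
    \draw[thick,dashed] (\x-0.4,\y-0.4) rectangle (\x+1.4,\y+1.4);}}}

\title{A short proof of the tensor quantum Wielandt theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{15A69, 82B20}

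\begin{document}

\begin{abstract}
We give a short proof of the theorem of Micha{\l}ek, Seynnaeve and
Verstraete that an injective PEPS has an injective region of bounded size.
The part of the proof that concerns tensor networks becomes a single
induction, with no analysis of how regions overlap.
\end{abstract}

\maketitle

\section{Introduction}

In \cite{MSV}, Micha{\l}ek, Seynnaeve and Verstraete extended the quantum
Wielandt theorem from matrix product states to projected entangled pair
states (PEPS). The matrix version, due to Sanz, P\'erez-Garc\'ia, Wolf and
Cirac \cite{SPWC}, concerns a tuple of $D\times D$ matrices whose products
of some fixed length span all $D\times D$ matrices. It bounds the least such
length by $O(D^4)$; see \cite{MS} for the bound $O(D^2\log D)$.

For PEPS, matrices are replaced by tensors with $2n$ indices, and products by
contractions over an $n$-dimensional grid. A grid is an injective region if
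these contractions span all tensors on its boundary. The theorem of
\cite{MSV} says that each increasing chain of grids has a member which is an
injective region whenever any member is, and that this member can be chosen
independently of the tensors. No explicit bound is obtained. The problem of
finding one is posed in \cite[Question~5]{CGP}, and generic tensors are
treated in \cite{JC}.

The proof in \cite{MSV} has two parts. One is a brief application of
Hilbert's basis theorem to minors. We keep this idea, so our proof is also
nonconstructive. The longer part shows that injectivity passes from a grid to
any larger grid, and we know of two earlier arguments for it. In
\cite[Lemma~3.3]{MSV} the grid grows by one layer at a time. The outgoing
edges of the two grids are matched, a boundary tensor is split into two
factors, the overlap of two copies of the smaller grid is collapsed to a
vertex, and the factors are regrouped. Width one is a separate case, which
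rests on the lemma on disjoint unions in \cite[Lemma~1]{PVCW}. Alternatively,
one can iterate the lemma of Moln\'ar, Garre-Rubio, P\'erez-Garc\'ia, Schuch
and Cirac that a union of two injective regions is injective
\cite[Lemma~4]{MGPSC}. It is proved by cutting the union into three blocks,
inverting one region, reinserting the tensors of the overlap, and inverting
the other region.

In both arguments the work lies in handling the overlap. Our observation is
that this work disappears if one allows \emph{arbitrary} tensors at the
vertices and counts the vertices whose tensor is not one of the given ones.
An injective region removes all such vertices inside it and creates none
elsewhere, so induction on their number suffices. There are no layers, blocks,
inverses or special cases. Moreover, both forms of the theorem in \cite{MSV}
come from the same application of Hilbert's theorem, so the induction on
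dimension that connects them \cite[Lemma~3.6]{MSV} is not needed either.
Hilbert's basis theorem is the only result we quote.

\section{Contractions and injective regions}

Let $n$, $D$, $d$ be positive integers and $V=\mathbb{C}^D$. A \emph{region}
is a finite nonempty set $R$ of vertices of the lattice $\mathbb{Z}^n$. A
lattice edge is \emph{inner} if both of its endpoints lie in $R$, and
\emph{outgoing} if exactly one does. These edges form the sets $E_I(R)$ and
$E_O(R)$. A \emph{grid} is a region of the form
\[
G(N_1,\ldots,N_n)=\{1,\ldots,N_1\}\times\cdots\times\{1,\ldots,N_n\}.
\]

A \emph{filling} $B$ of $R$ places an arbitrary tensor
$B_v\in V^{\otimes 2n}$ at each $v\in R$. The $2n$ indices of $B_v$
correspond to the $2n$ directions of the edges at $v$. The
\emph{contraction} of $B$ is the tensor $\Con_R[B]\in V^{\otimes E_O(R)}$
with coordinates
\[
\Con_R[B](j)=\sum_{k}\ \prod_{v\in R}B_v(j,k).
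\]
Here $j$ and $k$ are labellings of $E_O(R)$ and $E_I(R)$ by $1,\ldots,D$, and
$B_v(j,k)$ is the coordinate of $B_v$ given by the labels of the edges at
$v$. If $H\subseteq R$ is a region, we may sum first over the labels of
$E_I(H)$, which occur only in the factors with $v\in H$. This gives:
\begin{equation}\label{eq:linear}
\text{with $B$ fixed outside $H$, the tensor $\Con_R[B]$ is a linear function
of $\Con_H[B|_H]$.}
\end{equation}

\begin{example}
For $n=1$, a filling of $G(N)$ is a sequence of matrices, with contraction
$B_1\cdots B_N$. For an interval $H$, statement \eqref{eq:linear} is the
linearity of $Y\mapsto XYZ$.
\end{example}

\begin{definition}
Let $\A=(A_1,\ldots,A_d)\in(V^{\otimes 2n})^d$. An \emph{$\A$-filling} is a
filling that uses only the tensors $A_1,\ldots,A_d$. Write $S_R(\A)$ for the
span of the contractions of the $\A$-fillings of $R$. We call $R$ an
\emph{injective region for $\A$} if $S_R(\A)=V^{\otimes E_O(R)}$, and we call
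$\A$ \emph{injective} if some grid is an injective region for it.
\end{definition}

For grids this is \cite[Definition~3.1]{MSV}. Clearly, a translate of an
injective region is an injective region.

\section{Main theorem}

We begin with the passage to larger regions. The statement is known from
\cite{MGPSC,MSV}, and the first step of the proof, building a basis tensor
from local pieces, is as in \cite[Lemma~1]{PVCW}. Our contribution is the
induction that follows it.

\begin{lemma}\label{lem:cover}
If a region $R$ is a union of injective regions for $\A$, then $R$ is an
injective region for $\A$.
\end{lemma}

\begin{proof}
Every standard basis tensor of $V^{\otimes E_O(R)}$ is the contraction of a
filling: keep its labels on the outgoing edges, label all inner edges by $1$,
and place at each vertex the basis tensor given by the labels around it. So
it suffices to show that $\Con_R[B]\in S_R(\A)$ for every filling $B$.

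Call $v$ \emph{bad} if $B_v\notin\{A_1,\ldots,A_d\}$, and use induction on
the number of bad vertices. If there are none, $B$ is an $\A$-filling.
Otherwise, choose an injective region $H\subseteq R$ containing a bad vertex,
and write $\Con_H[B|_H]$ as a linear combination of contractions of
$\A$-fillings of $H$. By \eqref{eq:linear}, $\Con_R[B]$ is then a linear
combination of contractions of fillings that agree with $B$ outside $H$ and
have no bad vertex in $H$. Each of them has fewer bad vertices than $B$.
\end{proof}

The picture follows one term through the induction, for $R=G(3,3)$ covered by
translates of $G(2,2)$. Bad vertices are black and $H$ is dashed.
\[
\panel{1/1,2/1,3/1,1/2,2/2,3/2,1/3,2/3,3/3}{1/1}\ \to\
\panel{3/1,3/2,1/3,2/3,3/3}{2/1}\ \to\
\panel{1/3,2/3,3/3}{1/2}\ \to\
\panel{3/3}{2/2}\ \to\
\panel{}{}
\]

We now prove both forms of the theorem together.

\begin{theorem}[{\cite[Theorems 3.4 and 3.5]{MSV}}]\label{thm:main}
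Fix $n$, $D$ and $d$.
\begin{enumerate}
\item[(a)] For each chain of grids $G_1\subseteq G_2\subseteq\cdots$ there is
an index $C$ such that, for all $\A\in(V^{\otimes 2n})^d$, if some $G_k$ is
an injective region for $\A$, then so is $G_C$.
\item[(b)] There is a finite set of grids that contains an injective region
for every injective $\A\in(V^{\otimes 2n})^d$.
\end{enumerate}
\end{theorem}

\begin{proof}
For a grid $G$, form the matrix whose columns are the $d^{|G|}$ contractions
$\Con_G[v\mapsto A_{i_v}]$. Let $P_G$ be the (possibly empty) set of its
minors of size $D^{|E_O(G)|}$, regarded as polynomials in the $dD^{2n}$
coordinates of $\A$. Then $G$ fails to be an injective region for $\A$
exactly when all of $P_G$ vanishes at $\A$.

Let $\F$ be any set of grids. By Hilbert's basis theorem, the ideal generated
by the $P_G$ with $G\in\F$ is already generated by the $P_G$ with $G$ in some
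finite $\F_0\subseteq\F$. If $\F_0$ contains no injective region for $\A$,
then the whole ideal vanishes at $\A$, so $\F$ contains none either. Taking
$\F$ to be the set of all grids proves (b).

For (a), take $\F$ to be the chain, and choose $G_C$ containing every member
of $\F_0$. If some $G_k$ is an injective region for $\A$, then so is some
$G\in\F_0$. No side of $G$ is longer than the corresponding side of $G_C$, so
$G_C$ is a union of translates of $G$, and Lemma~\ref{lem:cover} applies.
\end{proof}

As in \cite{MSV}, the dependence on the physical dimension $d$ can be
removed.

\begin{corollary}
The index in Theorem~\ref{thm:main}(a) and the finite set in
Theorem~\ref{thm:main}(b) can be chosen independently of $d$. Moreover, there
is a number $N$, depending only on $n$ and $D$, such that $G(N,\ldots,N)$ is
an injective region for every injective $\A$.
\end{corollary}

\begin{proof}
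Contraction is multilinear, so $S_R(\A)$ depends only on the span of $\A$.
Every subspace of $V^{\otimes 2n}$ is spanned by a tuple of length $D^{2n}$,
so the choices made for $d=D^{2n}$ serve for all $d$. Finally, let $N$ be the
largest side length of a grid in the finite set. Then $G(N,\ldots,N)$ is a
union of translates of any one of these grids, and Lemma~\ref{lem:cover}
applies.
\end{proof}

Thus, for fixed $n$ and $D$, the injectivity of $\A$ is decided by the rank
of a single matrix.

\end{document}
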